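\documentclass{article}

\usepackage{fullpage,amsmath,amsthm,amssymb,url}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Barriers for Faster Dimensionality Reduction\\ with Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a Johnson-Lindenstrauss embedding of $\R^d$ into the optimal dimension $m=\Theta(\eps^{-2}\lg n)$ always be computed in $O(d)$ time? Fandina, H\o gsgaard and Larsen proved an $\Omega(m\lg m)$ lower bound for algorithms that use bounded coefficients and finish by scaling down by $m^{\Omega(1)}$. They named large coefficients and constant scaling as two possible ways around it. We prove a lower bound that assumes nothing about the coefficients, the scaling, the conditioning or the depth. For $d\ge 2m$, a linear algorithm whose wiring has girth $g$, possibly after deleting $o(m)$ edges, needs $\Omega(m\min\{g,\lg m\})$ steps. In particular, the random expander wirings behind linear size superconcentrators and linear time codes need size $\Omega(m\lg m)$, for every choice of real coefficients. The same argument gives an $\Omega(n\lg n)$ bound for the Fourier transform on wirings of logarithmic girth, although $o(n\lg n)$ steps suffice on general wirings. The main tool is a locality theorem for the solution space of a linear system of large girth, with a constant that does not depend on the entries of the system. A super-linear bound for all wirings remains open.
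\end{abstract}

\section{Introduction}
Many algorithms on high dimensional data begin by mapping the data to fewer dimensions. The Johnson-Lindenstrauss (JL) lemma~\cite{JL} shows how far one can go: for every set $X\subset\R^d$ of $n$ points and every $0<\eps<1$, there is a linear map $f:\R^d\to\R^m$ with $m=O(\eps^{-2}\lg n)$ such that all $x,y\in X$ satisfy
\[
\|f(x)-f(y)\|_2\in(1\pm\eps)\|x-y\|_2 .
\]
This value of $m$ is optimal in nearly the whole range of parameters~\cite{LN17}. The time needed to evaluate $f$ is much less understood. A dense random matrix takes $O(md)$ time, while the classical fast transforms take $O(d\lg d)$ time in a wide range of parameters. The basic question is whether linear time is possible.

Fandina, H\o gsgaard and Larsen~\cite{FHL} gave the first evidence that it is not. They considered embeddings $s^{-1/2}Ax$ in which $A$ is computed with coefficients of bounded size, and showed that $\Omega(m\lg s)$ operations are necessary. Their bound measures how long it takes to build up a large determinant from small coefficients. It therefore disappears when $s$ is constant or the coefficients are large, and they proposed both as directions for designing faster embeddings.

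\paragraph{Our Contributions.}
We prove an $\Omega(m\lg m)$ lower bound in which the coefficients are arbitrary real numbers and there is no scaling parameter. The only hypothesis on the algorithm is combinatorial: its wiring has few short cycles. Random wirings satisfy this hypothesis, including those that solve related problems in linear time. As in~\cite{FHL}, the bound is most informative when $d$ is a constant multiple of $m$. We do not obtain a bound for all wirings. For an arbitrary algorithm, our result says that linear running time requires a linear number of disjoint cycles of constant length.

We next review earlier work and state the results precisely.

\subsection{Fast Dimensionality Reduction}
Fast embeddings have mainly been built from sparse matrices and from fast orthogonal transforms. We also describe a third natural approach, which is the one our lower bound addresses most directly.

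\paragraph{Sparse JL.}
Kane and Nelson~\cite{KN} showed that $O(\eps^{-1}\lg n)$ non-zeros per column suffice, and Nelson and Nguyen~\cite{NN} showed that this is optimal up to a factor $\lg(1/\eps)$. Their lower bound counts the entries of the matrix. It does not apply to a dense matrix that is computed by a small circuit.

\paragraph{Fast JL.}
Ailon and Chazelle~\cite{AC} combined random signs, the Hadamard transform and a sparse projection. Later refinements include~\cite{AL,KW}. Jain et al.~\cite{JPSSS} replaced the Hadamard transform by the Kac walk, a sequence of rotations of random pairs of coordinates. They obtain the optimal dimension in $O(d\lg d+d\lg n)$ time, and in less time for some parameters.

\paragraph{Expander Wirings.}
Several problems for which $d\lg d$ looks like the right answer have linear size solutions. Examples are superconcentrators~\cite{Pip} and encoders for good codes~\cite{Spi}. These constructions are recursive, and consecutive levels are joined by bounded degree expanders, which may be drawn at random. It is natural to try to obtain a linear time JL transform by putting well chosen real coefficients on such a graph. Bounding the connectivity of the graph cannot rule this out, since a superconcentrator connects any $k$ inputs to any $k$ outputs by disjoint paths.

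\subsection{Formal Lower Bound}
We use the usual distributional form of the JL guarantee.

\begin{definition}
A random matrix $A\in\R^{m\times d}$ is an $(\eps,\delta)$-JL matrix if every $x\in\R^d$ satisfies
\[
\Pr_A\Big[\,\big|\|Ax\|_2^2-\|x\|_2^2\big|>\eps\|x\|_2^2\,\Big]\le\delta .
\]
\end{definition}

Our model of computation is that of Morgenstern~\cite{Mor}, without any bound on the coefficients.

\begin{definition}\label{def:linear}
A linear algorithm starts from inputs $x_1,\dots,x_d$. Its $l$'th step computes $x_{d+l}=\lambda_l x_i+\mu_l x_j$ for some $i,j<d+l$ and arbitrary $\lambda_l,\mu_l\in\R$. It computes a matrix $B$ if each coordinate of $Bx$, as a function of the input, is one of its values.

The wiring of the algorithm is the undirected multigraph on the values that joins $x_{d+l}$ to each operand with a non-zero coefficient. Its girth is the length of a shortest cycle.
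\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A\in\R^{m\times d}$ be an $(\eps,\delta)$-JL matrix with $\eps\le1/4$, $\delta\le m^{-2}$, $m=O(\eps^{-2}\lg(1/\delta))$ and $d\ge2m$, where $m$ is sufficiently large. With probability at least $1/2$ over $A$, the following holds for all $g$. Every linear algorithm that computes $A$, and whose wiring has girth at least $g$ after deleting at most $cm$ edges, uses
\[
\Omega\big(m\cdot\min\{g,\lg m\}\big)
\]
steps. The constant $c>0$ and the implied constant depend only on the constant in the bound on $m$.
\end{theorem}

The condition on $\delta$ holds in the standard application, where $\delta<1/n^2$ and $n\ge m$. Some such condition is necessary. For constant $\delta$, hashing the coordinates with random signs into $O(\eps^{-2})$ buckets is a JL transform, and it takes $O(d)$ steps on a wiring without cycles.

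Let us check that random wirings satisfy the hypothesis with $g=\Omega(\lg m)$. Fix constants $\gamma>0$ and $b$. Consider a wiring with $O(m\lg m)$ vertices and maximum degree $b$. Suppose it consists of a fixed forest together with independent uniformly random perfect matchings, each between two disjoint vertex sets of size at least $m^\gamma$. Every cycle contains a random edge, and we traverse the cycle so that this edge comes last. For cycles of length less than $g$, there are $O(m\lg m)\cdot gb^g$ choices of a starting vertex and a sequence of turns. Exposing the edges one at a time, the last edge returns to the start with probability at most $1/(m^\gamma-g)$. If $g$ is a small multiple of $\lg m$, then with high probability there are $o(m)$ such cycles, and we delete an edge from each. We may also add $o(m)$ arbitrary edges, which accounts for the bottom levels of a recursion. So such wirings need size $\Omega(m\lg m)$, even if the coefficients are optimized after the wiring has been drawn.

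Theorem~\ref{thm:main} also constrains arbitrary algorithms. Suppose $A$ is computed in $S=o(m\lg m)$ steps, and let $g$ be a large multiple of $S/m$. Deleting a maximal family of edge-disjoint cycles of length less than $g$ leaves girth at least $g$, so this family has more than $cm$ edges. Hence the wiring contains $\Omega(m^2/S)$ edge-disjoint cycles of length $O(S/m)$. Cycles hidden inside small gadgets do not help either. In Section~\ref{sec:proof} we prove the bound in a stronger model, where an \emph{arbitrary} linear map with $b$ inputs and outputs is a single gate of cost $O(b\lg b)$. In that model the bound is tight for $d=O(m)$.

The proof also applies to the Fourier transform.

\begin{theorem}\label{thm:fourier}
Let $n$ be sufficiently large and let $F\in\R^{n\times n}$ be an orthogonal matrix with all entries at most $n^{-1/4}$ in absolute value. Every linear algorithm that computes a non-zero multiple of $F$, and whose wiring has girth at least $g$ after deleting at most $n/16$ edges, uses $\Omega(n\min\{g,\lg n\})$ steps.
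\end{theorem}

This includes the Hadamard transform and the real form of the discrete Fourier transform, in any normalization. Here a restriction on the wiring is unavoidable for an $\Omega(n\lg n)$ bound, because a recent preprint computes the discrete Fourier transform in $o(n\lg n)$ operations~\cite{OAI}.

\subsection{Barriers for Linear Algorithm Lower Bounds}
Super-linear lower bounds for unrestricted linear algorithms have been sought since the work of Valiant~\cite{Val}. We compare our result with the main known approaches.

\paragraph{Bounded Coefficients and Conditioning.}
Morgenstern~\cite{Mor} showed that each step with bounded coefficients increases the largest minor by at most a constant factor. This is the tool used in~\cite{FHL}, and it gives nothing super-linear for a matrix of bounded norm. Ailon used entropy to prove $\Omega(n\lg n)$ bounds for the normalized Fourier transform when all gates are rotations~\cite{Ail13}, or when all intermediate maps are well conditioned~\cite{Ail14}. These results restrict the numbers in the algorithm, whereas we restrict only its graph. The hypotheses are thus incomparable. For instance, the wiring of the fast Fourier transform has many short cycles, and it fits our model only when treated as one wide gate.

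\paragraph{Arbitrary Coefficients.}
Tomar~\cite{Tom} describes a recent $\Omega(n\sqrt{\lg n})$ bound for Fourier transforms on arbitrary wirings, and extends it to Kronecker powers. These bounds assume a theorem from a preprint on the asymptotic spectrum of tensors. Their proofs use exact algebraic identities satisfied by the matrix, and a JL matrix need not satisfy any such identity.

Closest in spirit to our work is a result of Guruswami, Manohar and Mosheiff~\cite{GMM}. They use the tree-like neighborhoods of a random sparse biregular $\pm1$ matrix to find nearly sparse vectors in its kernel. We have to deal with entries of arbitrary sizes. We also have to deal with intermediate values, which may be enormous and do not count towards the norm.

\paragraph{Borrowed Tools.}
We describe an algorithm as a network of local constraints, following Forney~\cite{For}, and analyze it with the wave variables of circuit theory~\cite{Fet}. We rescale it using a log-determinant potential, as in the work of Barthe~\cite{Bar} and Forster~\cite{Fors}. Step~3 of Section~\ref{sec:local} is a form of Potapov's factorization~\cite{Pot}. The use of Gaussian vectors to bound the Frobenius norm of $A^TA$ comes from~\cite{LN16,FHL}. We prove all the statements of this kind that we need.

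\section{Lower Bound for Linear Algorithms}\label{sec:proof}
We prove Theorem~\ref{thm:main} in the following more general model.

\begin{definition}
A wide algorithm is a sequence of gates. Each gate reads some inputs or earlier values and produces new values by applying an arbitrary real matrix. A wire joins the gate to each value that it reads or produces. If a gate has $b$ wires, each of them has length $\lceil\lg(b+1)\rceil$. The cost of the algorithm is the total length of all wires. Its girth is the least total length of a cycle in the undirected graph formed by gates, values and wires.
\end{definition}

\begin{theorem}\label{thm:strong}
There are universal constants $c_0>0$ and $m_0$ such that the following holds. Let $A\in\R^{m\times d}$ be an $(\eps,\delta)$-JL matrix with $\eps\le1/4$, $\delta\le m^{-2}$, $d\ge2m$ and $m_0\le m\le t\eps^{-2}\lg(1/\delta)$, where $1\le t\le\sqrt m$. With probability at least $1/2$ over $A$, for every integer $2\le g\le(\lg m)/8$, every wide algorithm of cost $K$ that computes $A$ and has girth at least $g$ after deleting $q$ wires satisfies
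\[
K/g+q\ge c_0\,m/t .
\]
\end{theorem}

A linear algorithm with $S$ steps is a wide algorithm of cost at most $6S$. Its wiring in the sense of Definition~\ref{def:linear} is obtained by contracting the wire from each gate to the value it produces, so passing to the wide algorithm does not decrease the girth. The girth is always at least $2$. Theorem~\ref{thm:main} therefore follows by taking $t=O(1)$ and $c=c_0/(2t)$, and replacing $g$ by $\min\{g,\lfloor(\lg m)/8\rfloor\}$. Conversely, any $m\times d$ matrix is a single gate of cost $O(d\lg d)$ with no cycles, which shows the tightness claimed above.

The proof studies the orthogonal projection onto the row space of the embedding. Unlike a determinant, this projection is unaffected by scaling the output. Call a set $\Omega$ of matrix positions \emph{$k$-sparse} if it has at most $k$ positions in each row. Our first lemma says that a cheap algorithm of large girth concentrates the projection on a sparse set.

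\begin{lemma}\label{lem:alg}
Let $g\ge2$ be an integer. Suppose a wide algorithm of cost $K$ has girth at least $g$ after deleting $q$ wires. Let $B$ consist of some of the columns of the matrix it computes, and let $P$ be the orthogonal projection onto the row space of $B$. Then there is a $2^g$-sparse set $\Omega$ with
\[
\sum_{(i,j)\notin\Omega}P_{ij}^2\le 2400K/g+2q .
\]
\end{lemma}

The second lemma says that a JL matrix does not allow this.

\begin{lemma}\label{lem:jl}
Let $A$ be as in Theorem~\ref{thm:strong}, let $B$ consist of its first $2m$ columns, and let $P$ be the orthogonal projection onto the row space of $B$. With probability at least $1/2$, every $m^{1/8}$-sparse set $\Omega$ satisfies
\[
\sum_{(i,j)\notin\Omega}P_{ij}^2\ge c_1m/t ,
\]
where $c_1>0$ is a universal constant.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Since $2^g\le m^{1/8}$, the set given by Lemma~\ref{lem:alg} can be used in Lemma~\ref{lem:jl}. Hence $2400K/g+2q\ge c_1m/t$.
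\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Suppose the algorithm has $S$ steps. The outputs are distinct and none of them is an input, so $S\ge n$. Add new inputs $y_1,\dots,y_n$ and $n$ steps that compute $Fx-y$. This creates no cycle, and the cost is at most $12S$. The projection onto the row space of $(F\;\;{-I})$ is
\[
P=\frac12\begin{pmatrix}I&-F^T\\-F&I\end{pmatrix}.
\]
The squares of its off-diagonal entries sum to $n/2$, and each is at most $1/(4\sqrt n)$. By decreasing $g$ we may assume $2^g\le\sqrt n/2$. A $2^g$-sparse set then captures at most $n/4$ of this sum. Lemma~\ref{lem:alg} gives $n/4\le2400\cdot12S/g+n/8$.
\end{proof}

It remains to prove the two lemmas. Almost all of the work goes into Lemma~\ref{lem:alg}.

\subsection{From Algorithms to Networks (Proof of Lemma~\ref{lem:alg})}
We forget the direction of the computation and keep only its linear constraints.

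\begin{definition}
A network is a finite multigraph together with a set $T$ of terminals, each attached to a vertex. Every edge has two ports $h,\bar h$, one at each endpoint, and every terminal is a port at its vertex. Each vertex $v$ has an arbitrary subspace $W_v$ of the real vectors indexed by the ports at $v$. Put $W=\bigoplus_vW_v$. A vector $x\in W$ is consistent if $x_h=x_{\bar h}$ for every edge. The solution space of the network is
\[
V=\{x_T: x\text{ is consistent}\}\subseteq\R^T .
\]
\end{definition}

In a network every edge has length one. The distance $\dist(i,j)$ between two terminals is the distance between their vertices. To \emph{zero} an edge means to restrict the subspaces at its endpoints to vectors that vanish on its ports, and then to delete the edge.

The following locality statement is the main technical result of the paper. It makes no assumption on the degrees or on the subspaces $W_v$.

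\begin{lemma}\label{lem:local}
Consider a network with $N$ edges and girth at least $g$, where $g\ge2$ is an integer. The orthogonal projection $P_V$ onto its solution space satisfies
\[
\sum_{i,j\in T:\ \dist(i,j)\ge g}(P_V)_{ij}^2\le600N/g .
\]
\end{lemma}

We first show how it implies Lemma~\ref{lem:alg}.

\begin{proof}[Proof of Lemma~\ref{lem:alg}]
We build a network whose solution space is $\ker B$. The terminals are the inputs that index the columns of $B$.
\begin{itemize}
\item A gate becomes a vertex whose subspace is the graph of its matrix.
\item A value becomes a path, with one vertex for each of its wires. If the value is a terminal, we add a further vertex at one end and attach the terminal there.
\item A wire of length $\ell$ becomes a path of $\ell$ edges.
\end{itemize}
Every vertex other than a gate requires all its ports to be equal. At the vertices of an output, or of an input that is not a terminal, we require them to be zero. The consistent vectors are exactly the runs of the algorithm in which the outputs and the omitted inputs vanish. So $V=\ker B$ and $P=I-P_V$. The wires contribute $K$ edges and the values contribute at most $K$ more, so $N\le2K$.

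Let $\Omega$ be the set of pairs of terminals at distance less than $g$. It contains the diagonal. To see that it is $2^g$-sparse, start a uniformly random non-backtracking walk at a terminal. The walk has at most two choices at a vertex of a value and one choice inside a wire. At a gate whose wires have length $\ell$, it has at most $2^\ell$ choices, and it then traverses $\ell$ edges before its next choice. So a given path of $j$ edges that ends at a terminal is followed with probability at least $2^{-j}$. There are thus at most $2^j$ such paths, and $\sum_{j<g}2^j<2^g$.

Now zero one edge in each of the $q$ deleted wires. The wires used by a cycle of the network contain a cycle of the algorithm, so the new network has girth at least $g$. Distances have not decreased. The new solution space $V'$ has codimension at most $q$ in $V$, and hence $\|P_V-P_{V'}\|_F^2\le q$. By Lemma~\ref{lem:local},
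\[
\sum_{(i,j)\notin\Omega}P_{ij}^2=\sum_{(i,j)\notin\Omega}(P_V)_{ij}^2\le2\sum_{(i,j)\notin\Omega}(P_{V'})_{ij}^2+2q\le2400K/g+2q. \qedhere
\]
\end{proof}

\subsection{Networks of Large Girth are Local (Proof of Lemma~\ref{lem:local})}\label{sec:local}

\paragraph{Proof Overview.}
We replace each subspace $W_v$ by the reflection in it. This is an orthogonal matrix, however large the coefficients are. Think of waves that enter at the terminals, travel along edges, are scattered by these reflections, and eventually leave through the terminals. If each edge multiplies a wave by $z$, the response is an analytic matrix function $\Theta(z)$ of norm at most one on the unit disc. An entry indexed by two distant terminals vanishes to high order at $z=0$. Step~1 shows that $\Theta(1)=2P_V-I$.

This alone proves nothing, because waves may be trapped in the network for a very long time, and then $\Theta$ changes abruptly near $z=1$. Step~2 deals with trapping. We are free to rescale the value on each edge, since this does not change $V$. We find a scaling in which the echoes from the two ends of every edge are nearly opposite, so that a wave cannot build up by bouncing back and forth. It could still build up by going around a cycle. For $z=1-1/g$, however, the girth ensures that it loses a constant factor on the way.

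Step~3 concludes that $\Theta$ varies little within distance $O(1/g)$ of $z=1$. On that scale the distant entries decay like $z^g$, so they must already be small at $z=1$.

\paragraph{Preliminaries.}
We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_*$ for the sum of the singular values. Thus $\|X\|_F^2\le\|X\|\,\|X\|_*$. We need one elementary fact about feedback.

\begin{lemma}\label{lem:feedback}
Let $U=\left(\begin{smallmatrix}U_{00}&U_{01}\\U_{10}&U_{11}\end{smallmatrix}\right)$ be unitary. Suppose that $\|X\|\le1$ and that $I-U_{11}X$ is invertible. Then for each $a$ the equation $U(a,Xb_1)=(b_0,b_1)$ has a unique solution $(b_0,b_1)$. The map $a\mapsto b_0$ is
\[
U[X]:=U_{00}+U_{01}X(I-U_{11}X)^{-1}U_{10},
\]
and $\|U[X]\|\le1$.
\end{lemma}
\begin{proof}
Solving for $b_1$ gives the formula. Unitarity gives $\|b_0\|^2=\|a\|^2+\|Xb_1\|^2-\|b_1\|^2\le\|a\|^2$.
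\end{proof}

We say that $U[X]$ arises by \emph{closing} the second block of coordinates with $X$.

Next, we may assume that the network has two properties.
\begin{itemize}
\item[(N1)] The only consistent vector that vanishes on $T$ is zero.
\item[(N2)] The $N$ functionals $x\mapsto x_h-x_{\bar h}$ are linearly independent on $W$.
\end{itemize}
If (N1) fails, some consistent vector vanishes on $T$ but not on an edge $e$. By subtracting a multiple of it, we can make any consistent vector vanish on $e$ without changing it on $T$. So zeroing $e$ preserves $V$. If (N2) fails, the equation of some edge follows from the others. We delete this edge and project its ports out of the subspaces at its endpoints, which again preserves $V$. Each operation removes an edge and decreases neither the girth nor any distance. We repeat until both properties hold. The lemma is trivial if no edge is left, so assume $N\ge1$.

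For $w\in\R^N$, let $\Lambda_w$ be the diagonal matrix that multiplies both ports of each edge $e$ by $\exp(w_e)$ and fixes the terminals. Replacing $W$ by $\Lambda_wW$ gives a network on the same graph, with the same solution space, that still satisfies (N1) and (N2). We call this \emph{rescaling} by $w$.

Let $R=2P_W-I$ be the reflection in $W$. It is symmetric and orthogonal, and it is block diagonal with one block for each vertex. Let $J$ be the symmetric matrix that swaps the two ports of each edge and is zero on $T$. Write $H$ for the set of the $2N$ ports of edges. For complex $|z|<1$ define
\begin{equation}\label{eq:series}
Y(z)=(R-zJ)^{-1}=\sum_{j\ge0}z^j(RJ)^jR,\qquad\qquad\Theta(z)=Y(z)_{TT}.
\end{equation}
An entry of $(RJ)^jR$ can be non-zero only if the vertices of its two ports are joined by a walk of $j$ edges. Finally, put
\[
\rho=1-1/g,\qquad\text{so that}\qquad\rho^g\le\exp(-1)<0.37 .
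\]

\paragraph{Step 1: The response at $z=1$.}
We first show that $R-J$ is invertible, so that $Y(1)$ and $\Theta(1)$ are defined. Suppose $Rb=Jb$. Then $\|Jb\|=\|b\|$, so $b_T=0$. The vector $b+Jb=b+Rb$ lies in $W$, is consistent and vanishes on $T$. It is zero by (N1). The vector $b-Jb=b-Rb$ lies in $W^\perp$, vanishes on $T$ and takes opposite values at the two ports of each edge. It is zero by (N2). Hence $b=0$.

Now let $a$ be supported on $T$ and let $b=Y(1)a$, so that $Rb=a+Jb$. Put $u=(Rb+b)/2\in W$ and $y=(Rb-b)/2\in W^\perp$. At the two ports of an edge, $u$ takes equal values and $y$ takes opposite values. Thus $u_T\in V$. Also, every consistent $x$ satisfies $0=\langle x,y\rangle=\langle x_T,y_T\rangle$, so $y_T\in V^\perp$. Since $a_T=u_T+y_T$ and $b_T=u_T-y_T$, we get
\begin{equation}\label{eq:one}
\Theta(1)=2P_V-I .
\end{equation}
This holds after any rescaling.

\paragraph{Step 2: Choosing the scaling.}
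In this step $Y$ denotes $Y(\rho)$, which is real and symmetric. We claim that after a suitable rescaling, every edge satisfies
\begin{equation}\label{eq:balance}
|Y_{hh}+Y_{\bar h\bar h}|\le1 .
\end{equation}
Let $Q=(I+\rho J)^{-1}(I-\rho J)$ and $\theta=(1-\rho)/(1+\rho)$. The matrix $Q$ is positive definite and commutes with $\Lambda_w$, and
\begin{equation}\label{eq:form}
x^T\Lambda_wQ\Lambda_wx=\sum_{i\in T}x_i^2+\sum_{e=\{h,\bar h\}}\frac{\exp(2w_e)}2\Big(\theta(x_h+x_{\bar h})^2+\theta^{-1}(x_h-x_{\bar h})^2\Big).
\end{equation}
Let the columns of $M$ be a basis of $W$, put $M_w=\Lambda_wM$, and define
\[
\Phi(w)=\ln\det(M_w^TQM_w)-2\sum_ew_e .
\]

The function $\Phi$ is bounded below. Indeed, the $N$ difference functionals are independent on $W$ by (N2). Together with the terminal coordinates, they span the dual of $W$ by (N1). So they extend to a basis of this dual by adding some terminal coordinates. Keep only the squares of these basis functionals in~\eqref{eq:form}. This decreases the quadratic form on $W$, and hence its determinant. The determinant of the remaining form is a positive constant times $\prod_e\exp(2w_e)$.

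A smooth function that is bounded below has points with arbitrarily small gradient: minimize $\Phi(w)+\kappa\sqrt{1+\|w\|^2}$ for a small $\kappa>0$. So~\eqref{eq:balance} follows once we show that
\begin{equation}\label{eq:gradient}
\partial\Phi/\partial w_e=(1-\rho^2)(Y_{hh}+Y_{\bar h\bar h}),
\end{equation}
where $R$ and $Y$ now refer to the network rescaled by $w$.

Let $\Pi_e$ be the coordinate projection onto the ports of $e$. It commutes with $J$ and $Q$. Differentiating the determinant gives
\[
\partial\Phi/\partial w_e=2\Tr(\Pi_eL)-2,\qquad\text{where}\quad L=M_w(M_w^TQM_w)^{-1}M_w^TQ .
\]
To compute $L$, take any vector $x$ and put $u=Lx$ and $y=Q(x-u)$. Then $u$ lies in $\Lambda_wW$ and $y$ is orthogonal to $\Lambda_wW$. So $b=u-y$ satisfies $Rb=u+y$. The equation $(I+\rho J)y=(I-\rho J)(x-u)$ rearranges to $(R-\rho J)b=(I-\rho J)x$. As $2u=b+Rb$, we obtain
\[
2L=(I-\rho J)+(I+\rho J)Y(I-\rho J).
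\]
We have $\Tr(\Pi_e(I-\rho J))=2$ and $(I-\rho J)\Pi_e(I+\rho J)=(1-\rho^2)\Pi_e$. This proves~\eqref{eq:gradient}. From now on we fix a rescaling that satisfies~\eqref{eq:balance}.

We next use the girth to show that every edge satisfies
\begin{equation}\label{eq:edge}
r_e:=1+\rho Y_{h\bar h}\le2 .
\end{equation}
Let $J'=J-\Pi_eJ$ be $J$ with the edge $e$ removed. Put $Y'(z)=(R-zJ')^{-1}$ and $\tau(z)=Y'(z)_{h\bar h}$. The equation $b=Y'(z)a$ is equivalent to $R(a+zJ'b)=b$. So the block of $Y'(z)$ indexed by $T\cup\{h,\bar h\}$ arises from $R$ by closing all other ports with $zJ'$. Lemma~\ref{lem:feedback} gives $|\tau(z)|\le1$ for $|z|<1$. Every walk between the endpoints of $e$ that avoids $e$ has at least $g-1$ edges. Expanding as in~\eqref{eq:series}, we see that $\tau$ vanishes to order at least $g-1$ at zero. The Schwarz lemma now gives
\[
|\rho\,\tau(\rho)|\le\rho^g<0.37 .
\]
Let $Y_e$, $Y'_e$ and $\sigma$ be the $2\times2$ blocks of $Y$, $Y'(\rho)$ and $J$ indexed by $h,\bar h$. The resolvent identity gives $Y_e=Y'_e+\rho Y'_e\sigma Y_e$. Consequently $I-\rho Y'_e\sigma$ is the inverse of
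\[
I+\rho Y_e\sigma=\begin{pmatrix}r_e&\rho Y_{hh}\\ \rho Y_{\bar h\bar h}&r_e\end{pmatrix}.
\]
Comparing the top left entry with the formula for a $2\times2$ inverse, we get
\[
r_e=\big(1-\rho\,\tau(\rho)\big)\big(r_e^2-\rho^2Y_{hh}Y_{\bar h\bar h}\big).
\]
By~\eqref{eq:balance}, $Y_{hh}Y_{\bar h\bar h}\le1/4$. If $r_e>2$, the right hand side is at least $0.63(r_e^2-1/4)>r_e$, a contradiction. This proves~\eqref{eq:edge}.

\paragraph{Step 3: The response varies slowly near $z=1$.}
Let $U=R\,(I_T\oplus J_{HH})$, which is orthogonal, and let $D=U_{HH}=(RJ)_{HH}$. The columns of $RJ$ indexed by $T$ are zero. Hence $\det(I-D)=\det(I-RJ)\ne0$ by Step~1. For the same reason, $(I-\rho D)^{-1}$ is the $H\times H$ block of $(I-\rho RJ)^{-1}=I+\rho Y(\rho)J$. Let $\lambda_1,\dots,\lambda_{2N}$ be the eigenvalues of $D$. They lie in the closed unit disc and differ from $1$. By~\eqref{eq:edge},
\begin{equation}\label{eq:trace}
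\sum_k\operatorname{Re}\frac1{1-\rho\lambda_k}=\Tr(I-\rho D)^{-1}=2\sum_er_e\le4N .
\end{equation}

We have $\Theta(z)=U[zI]$, both for $|z|<1$ and for $z=1$. In particular $\|\Theta(z)\|\le1$. Choose an orthonormal basis of $\C^H$ in which $D$ is upper triangular with diagonal $\lambda_1,\dots,\lambda_{2N}$. Fix $|z|\le\rho$. In this basis, let $X_k$ be the diagonal matrix whose first $k$ entries are $z$ and whose other entries are $1$. Then $U[X_0]=\Theta(1)$ and $U[X_{2N}]=\Theta(z)$. All inverses below exist, since the matrices involved are triangular with diagonal entries $1-\lambda_j$ or $1-z\lambda_j$.

The matrices $X_{k-1}$ and $X_k$ agree outside coordinate $k$. Close all the other coordinates of $\C^H$ with these common entries. By Lemma~\ref{lem:feedback}, this gives a matrix of norm at most one on $\C^T\oplus\C$, which we write as
\[
\begin{pmatrix}G&\beta\\ \gamma^*&\lambda_k\end{pmatrix}.
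\]
The corner entry is still $\lambda_k$. Indeed, its correction term is the product of a row supported after position $k$, an upper triangular matrix, and a column supported before position $k$, and this product is zero. The norm bound implies $\|\beta\|^2,\|\gamma\|^2\le1-|\lambda_k|^2$. Closing the last coordinate with $\zeta\in\{1,z\}$ gives $G+\frac{\zeta}{1-\zeta\lambda_k}\beta\gamma^*$. These two matrices are $U[X_{k-1}]$ and $U[X_k]$, because closing in two stages solves the same linear system as closing at once. Therefore
\begin{equation}\label{eq:rankone}
\|U[X_{k-1}]-U[X_k]\|_*\le\frac{|1-z|\,(1-|\lambda_k|^2)}{|1-\lambda_k|\,|1-z\lambda_k|}.
\end{equation}

We compare the right hand side with~\eqref{eq:trace}. Write $\lambda=\lambda_k$ and $\alpha(z)=g|1-z|\ge1$. Since $1-|\lambda|\le|1-\lambda|$,
\[
\frac{1-|\lambda|}{|1-\lambda|}\le\frac{1-\rho+\rho(1-|\lambda|)}{1-\rho+\rho|1-\lambda|}\le\frac{\operatorname{Re}(1-\rho\lambda)}{|1-\rho\lambda|}.
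\]
Since $|1-z\lambda|\ge1/g$,
\[
\frac{|1-\rho\lambda|}{|1-z\lambda|}\le1+g|z-\rho|\le2+\alpha(z)\le3\alpha(z).
\]
Using also $1+|\lambda|\le2$, we see that~\eqref{eq:rankone} is at most $(6\alpha(z)^2/g)\operatorname{Re}\frac1{1-\rho\lambda}$. Summing over $k$ gives $\|\Theta(1)-\Theta(z)\|_*\le24\alpha(z)^2N/g$. As $\|\Theta(1)-\Theta(z)\|\le2$, we conclude that for all $|z|\le\rho$,
\begin{equation}\label{eq:slow}
\|\Theta(1)-\Theta(z)\|_F\le\alpha(z)\,\eta,\qquad\text{where}\quad\eta=\sqrt{48N/g}.
\end{equation}

\paragraph{Conclusion.}
Let $f(z)$ be $\Theta(z)$ with all entries $(i,j)$ with $\dist(i,j)<g$ replaced by zero. By~\eqref{eq:series}, $f$ vanishes to order at least $g$ at zero. So
\[
\varphi(z)=\Big(\frac\rho z\Big)^g\frac{f(z)}{g(1-z)}
\]
is analytic in the open unit disc. On the circle $|z|=\rho$, inequality~\eqref{eq:slow} and $\alpha(z)\ge1$ give $\|\varphi(z)\|_F\le\|f(1)\|_F+\eta$. By the maximum principle, the same bound holds at $z=\rho^3$. There $\alpha(z)\le3$ and $(z/\rho)^g\le\exp(-2)$, so
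\[
\|f(\rho^3)\|_F\le3\exp(-2)\big(\|f(1)\|_F+\eta\big)\le\tfrac12\big(\|f(1)\|_F+\eta\big).
\]
On the other hand,~\eqref{eq:slow} gives $\|f(1)\|_F\le\|f(\rho^3)\|_F+3\eta$. Together these yield $\|f(1)\|_F\le7\eta$. By~\eqref{eq:one}, the sum in Lemma~\ref{lem:local} equals $\|f(1)\|_F^2/4$, which is at most $588N/g$. \qed

\subsection{JL Matrices are Not Local (Proof of Lemma~\ref{lem:jl})}
Put $n=2m$ and $Z=B^TB-I\in\R^{n\times n}$. We will show that $Z$ has a large inner product with $P$, while it has little mass on any sparse set. Throughout, $m$ is sufficiently large.

Every unit vector $x\in\R^n$ satisfies $\Pr[|x^TZx|>\eps]\le\delta$. We may assume $\delta\ge2^{-n}$, since raising $\delta$ to this value preserves all the hypotheses. Call a row of $Z$ \emph{bad} if it has a set of at most $m^{1/8}$ entries whose squares sum to more than $1/10$. We show that each of the following holds with probability at least $9/10$:
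\begin{itemize}
\item[(a)] $\Tr(B^TB)\ge3m/2$;
\item[(b)] $Z$ has at most $80$ bad rows;
\item[(c)] $\|Z\|_F^2\le400\,tm$.
\end{itemize}
For (a), all $n$ columns of $B$ have squared norm at least $3/4$, except with probability $n\delta\le2/m$. For (b) we distinguish two cases.

\paragraph{Case 1: $\eps\le m^{-1/8}$.}
Testing the vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$ shows that $\Pr[|Z_{ij}|>\eps]\le2\delta$ for all $i,j$. The expected number of such entries is at most $2\delta n^2\le8$. So with probability at least $9/10$ there are at most $80$ of them. A row containing none of them is not bad, because $m^{1/8}\eps^2\le1/10$.

\paragraph{Case 2: $\eps>m^{-1/8}$.}
Now $\lg(1/\delta)\ge\eps^2m/t\ge m^{1/4}$. Let $k=\lfloor m^{1/8}\rfloor+1$. For each set of $k$ coordinates, fix a $(1/10)$-net of its unit sphere with at most $21^k$ points. Except with probability $(21n)^k\delta\le1/10$, all these points satisfy $|x^TZx|\le\eps$. By the standard net bound for symmetric matrices, every principal $k\times k$ submatrix of $Z$ then has norm at most $\eps/(1-2/10)\le5/16$. Since $(5/16)^2<1/10$, no row is bad.

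\paragraph{The Frobenius Norm.}
Let $\xi,\xi'$ be independent standard Gaussian vectors in $\R^n$. By Markov's inequality, with probability at least $9/10$ over $B$ we have $\Pr_\xi[|\xi^TZ\xi|>\eps\|\xi\|^2]\le10\delta$. Fix such a $B$. The moment generating function of the chi-squared distribution gives
\[
\Pr\big[\|\xi\|^2+\|\xi'\|^2>8n\big]\le2^n\exp(-2n)\le2^{-n}\le\delta .
\]
The vectors $u=(\xi+\xi')/\sqrt2$ and $v=(\xi-\xi')/\sqrt2$ are independent standard Gaussians, and $2u^TZv=\xi^TZ\xi-\xi'^TZ\xi'$. Hence
\[
\Pr\big[|u^TZv|>4\eps n\big]\le21\delta .
\]
We now bound this probability from below. Note that $Z\neq 0$, since $B$ has a kernel. We have $\E\|Zv\|^2=\|Z\|_F^2$ and $\E\|Zv\|^4\le3\|Z\|_F^4$. By the Paley-Zygmund inequality, $\|Zv\|^2\ge\|Z\|_F^2/2$ with probability at least $1/12$. Given $v$, the variable $u^TZv$ is Gaussian with variance $\|Zv\|^2$. A standard Gaussian exceeds $y\ge0$ in absolute value with probability at least $\exp(-y^2)/2$. So
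\[
\exp\big(-32\eps^2n^2/\|Z\|_F^2\big)\le24\cdot21\,\delta\le\sqrt\delta .
\]
This gives $\|Z\|_F^2\le64\eps^2n^2/\ln(1/\delta)\le400\,tm$, which is (c).

\paragraph{Conclusion.}
With probability at least $1/2$, all of (a), (b) and (c) hold. Since $BP=B$, property (a) gives
\[
\sum_{i,j}Z_{ij}P_{ij}=\Tr(B^TB)-\rank B\ge m/2 .
\]
Let $\Omega$ be any $m^{1/8}$-sparse set, and let $\Omega'$ be its part outside the bad rows. As $\|P\|_F^2\le m$, the Cauchy-Schwarz inequality gives
\[
\sum_{(i,j)\in\Omega'}Z_{ij}P_{ij}\le\sqrt{n/10}\cdot\sqrt m=m/\sqrt5\le0.45\,m .
\]
The positions outside $\Omega'$ therefore contribute at least $m/20$. Each row of $P$ has norm at most one, so by (b), (c) and Cauchy-Schwarz again,
\[
\frac{m^2}{400}\le\|Z\|_F^2\sum_{(i,j)\notin\Omega'}P_{ij}^2\le400\,tm\Big(80+\sum_{(i,j)\notin\Omega}P_{ij}^2\Big).
\]
Since $m/t\ge\sqrt m$, the term $80$ is negligible for large $m$. The lemma follows with $c_1=1/(2\cdot400^2)$. \qed

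\begin{thebibliography}{99}

\bibitem{Ail13} N.~Ailon. A lower bound for Fourier transform computation in a linear model over $2\times2$ unitary gates using matrix entropy. arXiv:1305.4745, 2013.

\bibitem{Ail14} N.~Ailon. An $\Omega((n\log n)/R)$ lower bound for Fourier transform computation in the $R$-well conditioned model. arXiv:1403.1307, 2014.

\bibitem{AC} N.~Ailon and B.~Chazelle. The fast Johnson-Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.}, 39(1):302--322, 2009.

\bibitem{AL} N.~Ailon and E.~Liberty. Fast dimension reduction using Rademacher series on dual BCH codes. \emph{Discrete Comput. Geom.}, 42(4):615--630, 2009.

\bibitem{Bar} F.~Barthe. On a reverse form of the Brascamp-Lieb inequality. \emph{Invent. Math.}, 134:335--361, 1998.

\bibitem{FHL} O.~N. Fandina, M.~M. H\o gsgaard, and K.~G. Larsen. Barriers for faster dimensionality reduction. arXiv:2207.03304, 2022.

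\bibitem{Fet} A.~Fettweis. Wave digital filters: Theory and practice. \emph{Proc. IEEE}, 74(2):270--327, 1986.

\bibitem{For} G.~D. Forney. Codes on graphs: Normal realizations. \emph{IEEE Trans. Inform. Theory}, 47(2):520--548, 2001.

\bibitem{Fors} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. Syst. Sci.}, 65(4):612--625, 2002.

\bibitem{GMM} V.~Guruswami, P.~Manohar, and J.~Mosheiff. $\ell_p$-spread and restricted isometry properties of random sparse biregular matrices. In \emph{CCC}, 2022.

\bibitem{JPSSS} V.~Jain, N.~S. Pillai, A.~Sah, M.~Sawhney, and A.~Smith. Fast and memory-optimal dimension reduction using Kac's walk. arXiv:2003.10069, 2020.

\bibitem{JL} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 26:189--206, 1984.

\bibitem{KN} D.~M. Kane and J.~Nelson. Sparser Johnson-Lindenstrauss transforms. \emph{J. ACM}, 61(1), 2014.

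\bibitem{KW} F.~Krahmer and R.~Ward. New and improved Johnson-Lindenstrauss embeddings via the restricted isometry property. \emph{SIAM J. Math. Anal.}, 43(3):1269--1281, 2011.

\bibitem{LN16} K.~G. Larsen and J.~Nelson. The Johnson-Lindenstrauss lemma is optimal for linear dimensionality reduction. In \emph{ICALP}, 2016.

\bibitem{LN17} K.~G. Larsen and J.~Nelson. Optimality of the Johnson-Lindenstrauss lemma. In \emph{FOCS}, 2017.

\bibitem{Mor} J.~Morgenstern. Note on a lower bound on the linear complexity of the fast Fourier transform. \emph{J. ACM}, 20(2):305--306, 1973.

\bibitem{NN} J.~Nelson and H.~L. Nguyen. Sparsity lower bounds for dimensionality reducing maps. In \emph{STOC}, 2013.

\bibitem{OAI} OpenAI. An explicit power saving for the exact discrete Fourier transform. Preprint, \url{github.com/openai/math}, September 2026.

\bibitem{Pip} N.~Pippenger. Superconcentrators. \emph{SIAM J. Comput.}, 6(2):298--304, 1977.

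\bibitem{Pot} V.~P. Potapov. The multiplicative structure of $J$-contractive matrix functions. \emph{Trudy Moskov. Mat. Obshch.}, 4:125--236, 1955.

\bibitem{Spi} D.~A. Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inform. Theory}, 42(6):1723--1731, 1996.

\bibitem{Tom} T.~S. Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720, 2026.

\bibitem{Val} L.~G. Valiant. Graph-theoretic arguments in low-level complexity. In \emph{MFCS}, 1977.

\end{thebibliography}

\end{document}
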